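\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ch}{\CC[[h]]}
\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\LARGE Enveloping algebras of quantum Lie algebras:\\
\Large their relations, representations and exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
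A quantum Lie algebra is an ad-invariant deformation of a simple Lie algebra
$\g$ inside $U_h(\g)$. We determine for which $\g$ it can be chosen so that
$U_h(\g)$ is its enveloping algebra, with polynomial commutation relations.
This was known to be possible for $\fsl_N$, where the relations are quadratic.

We prove that it is possible exactly when $\g$ is classical. For $\so_N$ and
$\fsp_N$ we obtain the quantum Lie algebra from a deformed Cayley transform of
the $R$-matrix. Its relations are cubic, and this degree is optimal. They come
with a Poincar\'e--Birkhoff--Witt theorem and a Jacobi identity, and their
representations are those of $U_h(\g)$.

For the five exceptional Lie algebras the relations can never be polynomial.
Their classical limit cannot even be given by entire functions.
\end{abstract}

\section{Introduction}

A Lie algebra determines its enveloping algebra through the relations
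$ab-ba=[a,b]$. In the theory of quantum groups the enveloping algebra $U_h(\g)$
came first, and the Lie algebra had to be sought inside it. Delius and
H\"uffmann \cite{DH} defined quantum Lie algebras as ad-invariant deformations
$L\subset U_h(\g)$ of $\g$. Delius and Gould \cite{DG} proved their existence,
uniqueness and $q$-antisymmetry for every simple $\g$. They left open the
enveloping algebras, representations and exponentiation of quantum Lie algebras,
and the identities which should serve as their axioms.

There are infinitely many choices of $L$ for each $\g$. The quantum Lie product
hardly distinguishes them, but the commutation relations do. These relations are
in general infinite series, and the problem is to find an $L$ for which they
terminate. Our solution for $\so_N$ shows what can be expected. Let $V$ be the
vector representation and let $\sigma$ be the braiding of $V\ot V$, with
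eigenvalues $p,-p^{-1},p^{1-N}$. Let $K$ be a rank one operator onto the trivial
summand of $V\ot V$, and let $M\in\End(V)\ot U_h(\g)$ be the matrix of $R^TR$.
Put
\begin{equation}\label{cayley}
X=(M-1)(M+\kappa)^{-1},\qquad \kappa=p^{2-N}.
\end{equation}
We will show that
\begin{gather}
KX\sigma=-p^{-1}KX,\label{anti}\\
(1+\kappa X)\,\sigma X\sigma^{-1}\,(1-X)
=(1-X)\,\sigma^{-1}X\sigma\,(1+\kappa X).\label{cubic}
\end{gather}
The first equation says that $X$ is a $q$-antisymmetric matrix, so that its
$N^2$ entries span a module of rank $\dim\g$. To lowest order in $h$ the second
gives the commutation relations of $\so_N$. Together they form a presentation of
$U_h(\so_N)$.

We address three questions.
\begin{enumerate}
\item For which $\g$ is $U_h(\g)$ the enveloping algebra of a quantum Lie
algebra with polynomial commutation relations?
\item Which representations and which Jacobi identity belong to these relations?
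\item How is the quantum group recovered from the quantum Lie algebra?
\end{enumerate}
The answer to the first depends only on the largest coefficient $m$ of the
highest root:
\begin{center}
\begin{tabular}{c|c|l}
$m$ & type & best possible relations\\ \hline
$1$ & $A$ & quadratic\\
$2$ & $B,C,D$ & cubic\\
$\ge3$ & $G_2,F_4,E_6,E_7,E_8$ & infinite series, never entire
\end{tabular}
\end{center}

Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:env} we define the
enveloping algebra of $L$ and its classical limit. Section~\ref{s:obs} derives
the obstructions and Section~\ref{s:constr} gives the construction, which
together answer question 1 in Theorem~\ref{t:main}. Section~\ref{s:rep} answers
questions 2 and 3 for the orthogonal and symplectic algebras in
Theorem~\ref{t:rep}.

We do not propose axioms for quantum analogues of arbitrary Lie algebras. Also,
our negative results concern relations which express a commutator explicitly, in
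the sense of Definition~\ref{d:adm}. They allow denominators if $L$ itself
depends rationally on the $R$-matrix. We do not decide whether an exceptional
$L$ can be described by finitely many implicit equations for its commutators.

There are several earlier approaches. The quantum Lie algebras of Woronowicz
\cite{Wor} and Majid \cite{Maj} have quadratic relations but are larger than
$\g$. Lyubashenko and Sudbery \cite{LS} found quadratic relations in the correct
dimension for $\fsl_N$, and these were developed in \cite{Don97,GPS}. Donin
\cite{Don01} proved that outside type $A$ the symmetric algebra of $\g$ has no
covariant graded deformation, which rules out quadratic relations. The structure
constants in types $B,C,D$ were computed in \cite{DGG}. To our knowledge no
polynomial relations in the correct dimension were known outside type $A$.

Two of our tools are borrowed. Equation \eqref{add} is due to Donin, Gurevich
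and Shnider \cite{DGS}. The resolvent calculation in Lemma~\ref{l:key} is of the
kind used by Nazarov \cite{Naz} and by Daugherty, Ram and Virk \cite{DRV} to
study central elements of affine Brauer and BMW algebras.

\section{Preliminaries}\label{s:prelim}

Let $\g$ be a finite-dimensional simple complex Lie algebra, $G$ its simply
connected group, $T$ a maximal torus and $\ft$ the Lie algebra of $T$. We
identify $\g^*$ with $\g$ by an invariant form and choose root vectors with
$(e_\alpha,e_{-\alpha})=1$. We write $U=U_h(\g)$, with the conventions of
\cite{DG}. It is topologically free over $\ch$ and $U/hU=U(\g)$, so it has no
zero divisors. Its free modules of finite rank are direct sums of deformations
of simple $\g$-modules \cite[Prop.~2.2]{DG}.

The universal $R$-matrix is $R=1+hr+O(h^2)$ with $r=r_++r_-$. Here $r_+$ is a
non-zero multiple of the Casimir tensor, and
$r_-=\nu\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$ with $\nu\ne0$.

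\begin{definition}
A \emph{quantum Lie algebra} is an ad-invariant $\ch$-submodule $L\subset U$
which is free of rank $\dim\g$ and reduces to $\g$ modulo $h$. Its product is
$[a,b]_h=(\ad a)\,b$.
\end{definition}

These are the weak quantum Lie algebras of \cite{DG}. The extra symmetries
required there are discussed at the end of Section~\ref{s:constr}.

For a module $(V,\pi_V)$ of finite rank put
\[
M=M_V=(\pi_V\ot\mathrm{id})(R^TR)=1+2hr_++O(h^2)\in\End(V)\ot U .
\]
If $Y$ is obtained in this way from any element commuting with $\Delta(U)$, its
entries define a module map $V^*\ot V\to(U,\ad)$ \cite[Lemma~5.1]{DG}. This
applies to every function of $M$ with central coefficients.

On $V\ot V\ot U$ we let such a matrix $Y$ act on the last two factors. The
braiding $\sigma=P\,(\pi_V\ot\pi_V)(R)$, where $P$ is the flip, acts on the first
two. When indices are needed, $Y_2=Y$ and $Y_1=PYP$. The hexagon identities give
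the reflection equation
\begin{equation}\label{re}
M\sigma M\sigma=\sigma M\sigma M=M_{V\ot V}\,\sigma^2 .
\end{equation}
Its first equality can also be written as
\begin{equation}\label{re2}
M\cdot\sigma M\sigma^{-1}=\sigma^{-1}M\sigma\cdot M .
\end{equation}

Let $U'\subset U$ be the closed subalgebra generated by the entries of all the
$M_V$. This is Drinfeld's dual form of $U$ \cite{Dri,RS}. It is a complete local
algebra, and $U'/hU'$ is the completed local ring of $G$ at the identity. Under
this identification $M_V$ reduces to the matrix of the representation $V$ of
$G$, and the adjoint action reduces to conjugation. If $x\in U'$ has counit
zero, then $x\in hU$, and $x/h$ modulo $h$ is a fixed multiple of the
differential of $x$ at the identity.

Now let $\g=\so_N$ with $N\geq5$ or $\g=\fsp_N$, and let $V$ be the vector
representation. In the orthogonal case put $n=N$. In the symplectic case put
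$n=-N$ and replace $\sigma$ by $-\sigma$, which does not affect \eqref{re}. The
following facts are standard \cite{FRT,Wen}. For some $p=e^{dh}$, with $d$ a
non-zero integer, $\sigma$ acts on the three summands of $V\ot V$ by $p$,
$-p^{-1}$ and $p^{1-n}$. The second summand is the adjoint module and the third
is trivial. With $z=p-p^{-1}$ there is a module map $K$ of rank one such that
\begin{equation}\label{bmw}
\sigma-\sigma^{-1}=z(1-K),\qquad K\sigma=\sigma K=p^{1-n}K,\qquad K^2=\delta K,
\end{equation}
where $z\delta=(p+p^{n-1})(1-p^{-n})$. We put $\kappa=p^{2-n}$ and write $\Pi$
for the projection onto the adjoint summand.

The invariant form identifies $V^*$ with $V$. The module map defined by the
entries of $Y$ is then described by $KY$. It factors through the adjoint summand
if and only if $KY\sigma=-p^{-1}KY$.

\section{The enveloping algebra $U(L)$}\label{s:env}

Let $\{\xi_a\}$ be an ordered basis of a quantum Lie algebra $L$, and put
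$x_a=h\xi_a$. Every non-commutative power series in the $x_a$ with coefficients
in $\ch$ converges in $U$.

\begin{definition}\label{d:adm}
$L$ is \emph{admissible} if there are such power series $P_{ab}$ with
\begin{equation}\label{comm}
x_ax_b-x_bx_a=h\,P_{ab}(x).
\end{equation}
It \emph{closes in degree $k$} if the $P_{ab}$ can be chosen to be polynomials
of degree at most $k$.
\end{definition}

Every $L$ with $hL\subset U'$ is admissible. Indeed, the $x_a$ then reduce to
local coordinates on $G$, so every element of $U'$ is a power series in them,
and $U'/hU'$ is commutative. This covers the algebras built from $R^TR$ in
\cite[Section~5]{DG}. In particular every $\g$ has admissible quantum Lie
algebras.

The counit vanishes on $L$, since the adjoint module has no invariant
functional. So $P_{ab}$ has no constant term. In terms of its homogeneous
components, \eqref{comm} reads
\begin{equation}\label{comm2}
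\xi_a\xi_b-\xi_b\xi_a
=P^{(1)}_{ab}(\xi)+h\,P^{(2)}_{ab}(\xi)+h^2P^{(3)}_{ab}(\xi)+\cdots,
\end{equation}
and $P^{(1)}_{ab}$ reduces modulo $h$ to the Lie bracket of $\g$. We define the
\emph{enveloping algebra} $U(L)$ as the quotient of $\CC\langle\xi\rangle[[h]]$
by the closed ideal generated by the relations \eqref{comm2}.

\begin{proposition}\label{p:pbw}
If $L$ is admissible, the natural map $U(L)\to U$ is an isomorphism. The ordered
monomials in the $\xi_a$ form a topological basis.
\end{proposition}

\begin{proof}
The algebra $U(L)$ is $h$-adically complete and reduces to $U(\g)$ modulo $h$.
So the ordered monomials span it topologically. Their images in $U$ reduce to a
basis of $U(\g)$. Since $U$ is topologically free, these images form a
topological basis of $U$. Hence the map is bijective.
\end{proof}

Let $\A\subset U$ be the algebra of all power series in the $x_a$. For $a\in\g$
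let $a^\sharp$ be the vector field of the adjoint action, and use the same
notation for tensors.

\begin{proposition}\label{p:lim}
If $L$ is admissible, then $\A/h\A$ is the algebra of formal functions on $\g$.
The commutator divided by $h$ induces on it a Poisson bracket of the form
$r_-^\sharp+\pi$. The bivector $\pi$ is $G$-invariant and its linear term is the
Lie--Poisson bracket. Invariant polynomials are Poisson central.
\end{proposition}

\begin{proof}
By \eqref{comm}, any power series equals an ordered series plus $h$ times
another power series. Iterating, we expand every element of $\A$ in ordered
monomials in the $x_a$. The expansion is unique by Proposition~\ref{p:pbw}. This
identifies $\A/h\A$. The bracket $\{x_a,x_b\}$ is the reduction of $P_{ab}$, so
its linear term is as claimed.

The multiplication and the braiding of $hL$ are ad-equivariant. Writing
$R=\sum R'\ot R''$, the map
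\[
x\ot x'\longmapsto
h^{-1}\Bigl(xx'-\sum\bigl((\ad R'')x'\bigr)\bigl((\ad R')x\bigr)\Bigr)
\]
from $hL\ot hL$ to $\A$ is therefore equivariant. Modulo $h$ it equals
$\{x,x'\}-r^\sharp(x,x')$. As $r_+$ is invariant, so is
$\pi=\{\ ,\ \}-r_-^\sharp$.

An invariant polynomial lifts to an invariant tensor over $hL$, and so to an
ad-invariant element of $\A$. Such an element is central in $U$.
\end{proof}

We call this Poisson bracket the \emph{classical limit} of $L$. If $L$ closes in
degree $k$, its classical limit is polynomial of degree at most $k$. We say that
$L$ is \emph{rational} if $hL\subset U'$ and the reductions of the $x_a$ are
rational functions on $G$. The algebras built from $R^TR$ in \cite{DG} are
rational.

\section{Obstructions}\label{s:obs}

We first show that the classical limit contains a map from $\ft$ to a torus.

\begin{lemma}\label{l:y}
Suppose that the classical limit of $L$ is given by entire functions. Then there
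are entire functions $a_\alpha$ on $\ft$, with $a_\alpha(0)\ne0$, such that
\begin{equation}\label{pit}
\pi(x)=-\nu\sum_{\alpha>0}\alpha(x)\,a_\alpha(x)\,e_\alpha\wedge e_{-\alpha},
\qquad x\in\ft .
\end{equation}
The meromorphic functions $y_\alpha=(a_\alpha+\alpha)/(a_\alpha-\alpha)$ satisfy
$y_{\alpha+\beta}=y_\alpha y_\beta$ whenever $\alpha$, $\beta$ and
$\alpha+\beta$ are positive roots.
\end{lemma}

\begin{proof}
By $T$-invariance, $\pi(x)$ is a combination of the $e_\alpha\wedge e_{-\alpha}$
and an element of $\Lambda^2\ft$. The latter vanishes, because $\pi$ annihilates
the invariant polynomials and their differentials span $\ft$ at regular points.
The coefficient of $e_\alpha\wedge e_{-\alpha}$ changes sign under the
reflection in $\alpha$, so it is divisible by $\alpha$. Its linear term is
non-zero by Proposition~\ref{p:lim}. This proves \eqref{pit}.

Fix a regular $x\in\ft$ and put $c_\alpha=a_\alpha(x)/\alpha(x)$. At $x$ we have
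$e_\alpha^\sharp\wedge e_{-\alpha}^\sharp=-\alpha(x)^2e_\alpha\wedge e_{-\alpha}$.
So on the orbit $G/T$ of $x$, the bivector $\pi$ is the image of the
left-invariant bivector
$c=\nu\sum_{\alpha>0} c_\alpha\,e_\alpha\wedge e_{-\alpha}$ on $G$. The bivector
$r_-^\sharp$ is the image of the right-invariant bivector $r_-$.

Left- and right-invariant fields commute, their Schouten brackets have opposite
signs, and $[r_-,r_-]$ is invariant. The Jacobi identity on the orbit therefore
says that $[c,c]\equiv[r_-,r_-]$ modulo $\ft\wedge\Lambda^2\g$. The coefficient
of $e_\alpha\wedge e_\beta\wedge e_{-\alpha-\beta}$ in $[c,c]$ is a fixed
non-zero multiple of $c_\alpha c_\beta-c_{\alpha+\beta}(c_\alpha+c_\beta)$. The
bivector $r_-$ is the case in which all the $c_\alpha$ equal $1$. Hence, as in
\cite{DGS},
\begin{equation}\label{add}
c_\alpha c_\beta+1=c_{\alpha+\beta}\,(c_\alpha+c_\beta).
\end{equation}
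Since $y_\alpha=(c_\alpha+1)/(c_\alpha-1)$, this gives
$y_{\alpha+\beta}=y_\alpha y_\beta$.
\end{proof}

\begin{proposition}\label{p:picard}
Let $m$ be the largest coefficient of the highest root, and let $L$ be
admissible. If the classical limit of $L$ is entire, then $m\le2$. If it is
polynomial and $m=2$, then its degree is at least three.
\end{proposition}

\begin{proof}
Let $\alpha_j$ be a simple root with coefficient $m$ in the highest root, and
let $\omega\in\ft$ be the corresponding fundamental coweight. The $y_\alpha$ are
regular at the origin, so we may restrict them to the line $s\mapsto s\omega$.
There $y_{\alpha_i}=1$ for $i\ne j$. Write $y(s)=y_{\alpha_j}(s\omega)$. This is
a non-constant meromorphic function on $\CC$ with $y(0)=1$.

Every positive root is reached by adding one simple root at a time. So for each
$k=1,\dots,m$ there is a positive root $\alpha$ with $\alpha(\omega)=k$, and
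Lemma~\ref{l:y} gives $y_\alpha(s\omega)=y(s)^k$. Therefore
\[
y(s)^k-1=\frac{2ks}{a_\alpha(s\omega)-ks}.
\]
The right side vanishes only at $s=0$. Thus $y$ omits every $k$-th root of unity
other than $1$, for all $k\le m$. If $m\ge3$, it omits $-1$ and both primitive
cube roots of unity. This contradicts Picard's theorem.

Let $m=2$ and let the classical limit be polynomial. Since $y$ omits $-1$, the
function $(y-1)/(y+1)=s/a_{\alpha_j}(s\omega)$ has no poles. The polynomial
$a_{\alpha_j}(s\omega)$ does not vanish at $0$, so it is a non-zero constant
$a$. Hence $y=(a+s)/(a-s)$. For a root with $\alpha(\omega)=2$ we obtain
$a_\alpha(s\omega)=a+s^2/a$. Then \eqref{pit} is cubic along the line, while
$r_-^\sharp$ is quadratic.
\end{proof}

One might hope to escape this conclusion by allowing denominators in the
relations. For rational $L$ this meets a second obstruction. A group is called a
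\emph{Cayley group} if it is equivariantly birational to its Lie algebra. We use
two results of Lemire, Popov and Reichstein \cite{LPR}, where the case of $G_2$
rests on work of Iskovskikh.
\begin{itemize}
\item A reductive group is a Cayley group if and only if a maximal torus is
birational to its Lie algebra, equivariantly for the Weyl group.
\item The simple Cayley groups are $SL_3$ and the simple groups among $PGL_N$,
$SO_N$ and $Sp_N$.
\end{itemize}

\begin{proposition}\label{p:cayley}
If $L$ is rational and its classical limit is given by rational functions, then
$\g$ is classical.
\end{proposition}

\begin{proof}
The reductions of the $x_a$ define an equivariant rational map
$f:G\dashrightarrow\g$ which is \'etale at the identity. It carries the Poisson
bracket of $U'/hU'$ to the classical limit of $L$. Expanding \eqref{re2} to
first order in $h$ gives
\[
\{M_1,M_2\}=[[r_-,M_1],M_2]+M_2[r_+,M_1]+[r_+,M_1]M_2 .
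\]
For $t\in T$ we have, in every representation,
\[
t\,e_{-\alpha}+e_{-\alpha}t=\frac{t^\alpha+1}{t^\alpha-1}\,[e_{-\alpha},t].
\]
So the Poisson bivector at $t$ is
\[
\sum_{\alpha>0}\Bigl(\nu+\nu'\,\frac{t^\alpha+1}{t^\alpha-1}\Bigr)
e_\alpha^\sharp\wedge e_{-\alpha}^\sharp
\]
for a constant $\nu'\neq0$. The map $f$ sends $T$ dominantly to $\ft$, and its
differential sends $e_\alpha^\sharp\wedge e_{-\alpha}^\sharp$ to
$-\alpha(f(t))^2e_\alpha\wedge e_{-\alpha}$. By hypothesis the resulting
bivector is a rational function of $f(t)$. Hence so is each $t^\alpha$.

If $Z$ is the centre of $G$, this means that
$\CC(T/Z)\subset f^*\CC(\ft)\subset\CC(T)$. By Galois theory
$f^*\CC(\ft)=\CC(T/Z')$ for a subgroup $Z'\subset Z$. Thus $f$ induces a
birational map from $T/Z'$ to $\ft$, equivariant for the Weyl group. So $G/Z'$
is a Cayley group, and $\g$ is classical.
\end{proof}

\section{Construction for the classical Lie algebras}\label{s:constr}

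In each case we produce a matrix $X\in\End(V)\ot U'$, equal to a non-zero
multiple of $hr_+$ modulo $h^2$, whose entries span a quotient of the adjoint
module. The entries of $X/h$ then span a quantum Lie algebra $L$, and
$X=\sum_a\gamma_a\ot x_a$ with matrices $\gamma_a$ that are linearly independent
modulo $h$. An identity
\begin{equation}\label{shape}
X_2X_1-X_1X_2=h\cdot(\text{polynomial of degree at most }k\text{ in the }x_a)
\end{equation}
therefore shows that $L$ closes in degree $k$.

We begin with the known case \cite{LS,Don97}. Let $V$ be the vector
representation of $\fsl_N$. Let $C$ be the quantum trace of $M$, normalized so
that the identity matrix has trace $1$. Then $C$ is central and $C=1+O(h^2)$.
The matrix $X=C^{-1}M-1$ has quantum trace zero, so its entries span a quotient
of the adjoint module. Equation \eqref{re} becomes
\[
X\sigma X\sigma-\sigma X\sigma X=\sigma^2X-X\sigma^2 .
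\]
As $\sigma\equiv P$ modulo $h$, this has the form \eqref{shape} with $k=2$. The
resulting $L$ is clearly rational.

From now on $\g$ is orthogonal or symplectic. The next identity links the
antisymmetry of $X$ to the orthogonality of $M$. It uses only \eqref{bmw}.

\begin{lemma}\label{l:key}
Let $M$ be any matrix over an associative algebra such that $M+\kappa$ is
invertible. Put
\[
X=(M-1)(M+\kappa)^{-1},\quad A=p^{n-1}M,\quad B=\sigma A\sigma,\quad
u=(A+p)^{-1}.
\]
Define the element $w$ of the algebra by $KuK=wK$, and put
\[
b=1-p^{-n}-zw,\qquad D=Ku(\sigma+p^{-1})-p^{-n}K .
\]
Then
\begin{gather}
D=-(p+p^{n-1})^{-1}\,KX(\sigma+p^{-1}),\label{D}\\
D\,(B+p)+Ku\,(AB-1)=b\,KB.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
We have $u=(p+p^{n-1})^{-1}(1-X)$ and
$K(\sigma+p^{-1})=p^{-n}(p+p^{n-1})K$. This gives \eqref{D}.

Since $A\sigma=\sigma^{-1}B=(\sigma-z+zK)B$, we have
\[
(A+p)\sigma=\sigma(B+p)-zB+zKB .
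\]
Multiplying on the left by $Ku$ gives
\[
p^{1-n}K=Ku\sigma(B+p)-z\,KuB+zw\,KB .
\]
Substitute $Ku\sigma=D+p^{-n}K-p^{-1}Ku$ and use $z+p^{-1}=p$. The result is
\[
0=D(B+p)+(1-b)KB-p\,KuB-Ku .
\]
As $1-pu=uA$, this is \eqref{key}.
\end{proof}

\begin{proposition}\label{p:anti}
For $M=M_V$ the matrix $X=(M-1)(M+\kappa)^{-1}$ satisfies \eqref{anti}. The
entries of $X/h$ span a rational quantum Lie algebra $L$.
\end{proposition}

\begin{proof}
The matrices $M+\kappa$ and $B+p$ are congruent to $2$ modulo $h$, so they are
invertible. By \eqref{re}, $A$ and $B$ commute. Since $K$ factors through the
trivial module, $KM_{V\ot V}=K$, and so
\[
KAB=p^{2n-2}KM_{V\ot V}\,\sigma^2=K .
\]
Hence $Ku(AB-1)=K(AB-1)u=0$. Moreover $B$ may be replaced by $A^{-1}$ in any
function of $A$ and $B$ which stands to the right of $K$. Equation \eqref{key}
now gives
\[
D=b\,KB(B+p)^{-1}=b\,K(1+pA)^{-1}.
\]
Multiply on the right by $\Pi$. We have $D\Pi=0$, because $K\Pi=0$ and
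$(\sigma+p^{-1})\Pi=0$. On the other hand
\[
K(1+pA)^{-1}\Pi=-\tfrac12h\,Kr_+\Pi+O(h^2).
\]
This is non-zero, since $Kr_+$ describes the classical projection
$V\ot V\to\g$. As $U$ has no zero divisors, $b=0$. Therefore $D=0$, which by
\eqref{D} is \eqref{anti}.

So the entries of $X$ span a quotient of the adjoint module. Also
$X=hr_++O(h^2)$, and $X$ reduces in $U'/hU'$ to the rational matrix function
$(t-1)(t+1)^{-1}$ of $t\in G$.
\end{proof}

\begin{proposition}\label{p:cubic}
The matrix $X$ satisfies \eqref{cubic}, and $L$ closes in degree three.
\end{proposition}

\begin{proof}
By \eqref{re2}, $M$ intertwines $\sigma M\sigma^{-1}$ with
$\sigma^{-1}M\sigma$. It therefore intertwines their Cayley transforms:
\[
M\cdot\sigma X\sigma^{-1}=\sigma^{-1}X\sigma\cdot M .
\]
Now $M=(1+\kappa X)(1-X)^{-1}$. Multiplying by $1-X$ on both sides gives
\eqref{cubic}.

Regard \eqref{cubic} as a non-commutative polynomial in the $x_a$, and reduce
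its coefficients modulo $h$. Then $\kappa$ becomes $1$, both conjugates of $X$
become $X_1$, and
\[
(1+X_2)X_1(1-X_2)-(1-X_2)X_1(1+X_2)=2(X_2X_1-X_1X_2).
\]
So \eqref{cubic} has the form \eqref{shape} with $k=3$.
\end{proof}

We can now answer the first question.

\begin{theorem}\label{t:main}
For a finite-dimensional simple complex Lie algebra $\g$ the following are
equivalent.
\begin{enumerate}
\item $\g$ is classical.
\item Some quantum Lie algebra in $U_h(\g)$ closes in finite degree.
\item Some quantum Lie algebra in $U_h(\g)$ closes in degree three.
\item Some admissible quantum Lie algebra has an entire classical limit.
\item Some rational quantum Lie algebra has a rational classical limit.
\end{enumerate}
A quantum Lie algebra which closes in degree two exists if and only if $\g$ is
of type $A$.
\end{theorem}

\begin{proof}
The constructions of this section show that 1 implies 3 and 5. Clearly 3 implies
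2, and 2 implies 4. Propositions~\ref{p:picard} and~\ref{p:cayley} show that
each of 4 and 5 implies 1. The last statement follows from the construction for
$\fsl_N$ and Proposition~\ref{p:picard}.
\end{proof}

\begin{remark}
The algebra $L$ of Proposition~\ref{p:anti} has the symmetries $\tilde\theta$
and $\tilde S$ required in \cite{DG}. Applied to both tensor factors, $\theta$
and $S$ send $R^TR$ to $RR^T$, and $q$-conjugation sends $RR^T$ to
$(R^TR)^{-1}$. So $\tilde\theta$ and $\tilde S$ invert both $R^TR$ and $\kappa$,
and multiply the Cayley transform of $R^TR$ by $-\kappa$. They also preserve the
span of the matrix coefficients of $V$, and hence they preserve $L$. So does any
diagram automorphism which fixes $V$. This covers all diagram automorphisms
except those of $\so_8$ which move $V$.
\end{remark}

\section{Representations and exponentiation}\label{s:rep}

Equations \eqref{anti} and \eqref{cubic} involve only the numerical matrices
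$\sigma$ and $K$. They can therefore serve as a definition of representations
which makes no reference to $U$. Their coefficients are rational in $p$, so they
also make sense when $q=e^h$ is a complex number which is not a root of unity.

\begin{theorem}\label{t:rep}
Let $\g=\so_N$ with $N\geq 5$ or $\g=\fsp_N$, and put $X=h\xi$.
\begin{enumerate}
\item $U_h(\g)$ is topologically generated by the entries of $\xi$, with
defining relations \eqref{anti} divided by $h$ and \eqref{cubic} divided by
$h^2$. The ordered monomials in a basis of $L$ form a topological basis.
Consequently, $U_h(\g)$-module structures on a topologically free module $W$
correspond bijectively to solutions $X\in h\End(V\ot W)$ of \eqref{anti} and
\eqref{cubic}.
\item Equation \eqref{cubic} holds when each entry $a$ of $\xi$ is replaced by
the operator $[a,\,\cdot\,]_h$ on $L$. This identity has degree three in the
structure constants, and its leading term is the Jacobi identity of $\g$.
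\item Let $h$ be formal, or let $q$ be a complex number which is not a root of
unity. Let $X$ solve \eqref{anti} and \eqref{cubic} over any associative
algebra, with $1-X$ invertible. Then $M=(1+\kappa X)(1-X)^{-1}$ satisfies the
reflection equation and the orthogonality relation of the quantum group:
\[
M\sigma M\sigma=\sigma M\sigma M,\qquad KM\sigma M\sigma=p^{2-2n}K .
\]
\item Let $q$ be a complex number which is not a root of unity. On every
finite-dimensional $U_q(\g)$-module $W$ of type one, $X=(M-1)(M+\kappa)^{-1}$
solves \eqref{anti} and \eqref{cubic}. The resulting functor is fully faithful
and preserves irreducibility.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Equation \eqref{anti} says exactly that the entries of $\xi$ are given linear
combinations of $\dim\g$ generators $\xi_a$. By Proposition~\ref{p:cubic}, the
entries of \eqref{cubic} are divisible by $h^2$ as polynomials in the $\xi_a$.
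After division they hold in $U$, and their span contains a set of relations
\eqref{comm2}. Now apply Proposition~\ref{p:pbw}.

2. Take $W=L$ with the adjoint action. The term of order $h^2$ in \eqref{cubic}
is $[\xi_1,\xi_2]=[r_+,\xi_1]$. This says that the operators $[a,\,\cdot\,]$
satisfy the commutation relations of $\g$.

3. Equation \eqref{cubic} says that $M$ intertwines $\sigma X\sigma^{-1}$ with
$\sigma^{-1}X\sigma$. This implies \eqref{re2}, and so $AB=BA$. The matrix
$M+\kappa=(1+\kappa)(1-X)^{-1}$ is invertible, so Lemma~\ref{l:key} applies, and
$D=0$ by \eqref{anti}. The equation $DK=0$ gives $w=\delta/(p+p^{n-1})$. Hence
$zw=1-p^{-n}$ and $b=0$. By \eqref{key}, $K(AB-1)u=0$, so $KAB=K$.

4. The eigenvalues of $M$ on $V\ot W$ are rational powers of $q$, and so is
$\kappa$. Since $q$ is not a root of unity, $M+\kappa$ is invertible. In a basis
of Lusztig's integral form, the entries of $M$ are Laurent polynomials in a root
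of $q$. So \eqref{anti} and \eqref{cubic} follow from the formal case by
specialization.

It remains to show that the algebra $E\subset\End(W)$ generated by the entries
of $X$ is the whole image of $U_q(\g)$. Applied to $W$ and to direct sums
$W\oplus W'$, this gives both assertions about the functor.

On the finite-dimensional space $V\ot W$ the matrix $M$ is a polynomial in $X$,
so its entries lie in $E$. By the hexagon identities, so do the entries of
$M_{V_\lambda}$ for each simple summand $V_\lambda$ of a tensor power of $V$.
These entries span an ad-submodule. By the triangular form of $R$, a corner
entry is a group-like element $q^{2\mu}$, where $\pm\mu$ is the highest or
lowest weight of $V_\lambda$.

The weights $\mu$ obtained in this way span $\ft^*$, so these elements separate
the weights of $W$. Thus $E$ contains the projections onto the weight spaces.
For regular $\lambda$, the adjoint action of a Chevalley generator on $q^{2\mu}$
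is a non-zero multiple of that generator times a group-like element. Hence $E$
contains the Chevalley generators as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DH} G.W. Delius, A. H\"uffmann, {\it On quantum Lie algebras and
quantum root systems}, J. Phys. A {\bf 29} (1996) 1703.

\bibitem{DG} G.W. Delius, M.D. Gould, {\it Quantum Lie algebras, their
existence, uniqueness and $q$-antisymmetry}, q-alg/9605025, Commun. Math. Phys.
{\bf 185} (1997) 709.

\bibitem{Wor} S.L. Woronowicz, {\it Differential calculus on compact matrix
pseudogroups (quantum groups)}, Commun. Math. Phys. {\bf 122} (1989) 125.

\bibitem{Maj} S. Majid, {\it Quantum and braided Lie algebras}, J. Geom. Phys.
{\bf 13} (1994) 307.

\bibitem{LS} V. Lyubashenko, A. Sudbery, {\it Generalized Lie algebras of type
$A_n$}, q-alg/9510004, J. Math. Phys. {\bf 39} (1998) 3487.

\bibitem{Don97} J. Donin, {\it Double quantization on the coadjoint
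representation of $sl(n)$}, Czech. J. Phys. {\bf 47} (1997) 1115.

\bibitem{GPS} D. Gurevich, P. Pyatov, P. Saponov, {\it Representation theory of
(modified) reflection equation algebra of $GL(m|n)$ type}, St. Petersburg Math.
J. {\bf 20} (2009) 213.

\bibitem{Don01} J. Donin, {\it $U_h(\g)$ invariant quantization of coadjoint
orbits and vector bundles over them}, J. Geom. Phys. {\bf 38} (2001) 54.

\bibitem{DGG} G.W. Delius, C. Gardner, M.D. Gould, {\it The structure of quantum
Lie algebras for the classical series $B_l$, $C_l$ and $D_l$}, J. Phys. A
{\bf 31} (1998) 1995.

\bibitem{DGS} J. Donin, D. Gurevich, S. Shnider, {\it Double quantization on
some orbits in the coadjoint representations of simple Lie groups}, Commun.
Math. Phys. {\bf 204} (1999) 39.

\bibitem{Naz} M. Nazarov, {\it Young's orthogonal form for Brauer's centralizer
algebra}, J. Algebra {\bf 182} (1996) 664.

\bibitem{DRV} Z. Daugherty, A. Ram, R. Virk, {\it Affine and degenerate affine
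BMW algebras: the center}, Osaka J. Math. {\bf 51} (2014) 257.

\bibitem{Dri} V.G. Drinfel'd, {\it Quantum groups}, Proc. ICM Berkeley 1986,
Amer. Math. Soc. (1987) 798.

\bibitem{RS} N.Yu. Reshetikhin, M.A. Semenov-Tian-Shansky, {\it Quantum
$R$-matrices and factorization problems}, J. Geom. Phys. {\bf 5} (1988) 533.

\bibitem{FRT} N.Yu. Reshetikhin, L.A. Takhtadzhyan, L.D. Faddeev,
{\it Quantization of Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1}
(1990) 193.

\bibitem{Wen} H. Wenzl, {\it Quantum groups and subfactors of type B, C, and D},
Commun. Math. Phys. {\bf 133} (1990) 383.

\bibitem{LPR} N. Lemire, V.L. Popov, Z. Reichstein, {\it Cayley groups}, J.
Amer. Math. Soc. {\bf 19} (2006) 921.

\end{thebibliography}
\end{document}
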